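\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\gl{\mathrm{gl}}
\newcommand\cB{\mathcal{B}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\eps{\varepsilon}
\newcommand\ol[1]{\overline{#1}}

\newcommand{\panel}[6]{%
\begin{tikzpicture}[scale=.9,thick,baseline=10pt,
  R/.style={red},B/.style={blue,dashed}]
\draw[#1] (0,1)--(1,1)--(2,1);
\draw[#2] (0,1)--(1,0)--(2,0);
\draw[#3] (2,1)--(3,1);
\draw[#4] (2,0)--(3,1);
\draw[#5] (2,0)--(3,0);
\draw[#6] (2,1)--(3,0);
\foreach \x in {0,...,3} {\foreach \y in {0,1} {\fill (\x,\y) circle (2.5pt);}}
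\end{tikzpicture}}

\begin{document}

\title[Positive margins without Markov bases]{Positive margins and prime
decompositions without Markov bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kahle, Rauh, and Sullivant determined the primary decompositions of the
global Markov ideals of the binary $N$-cycle and of the complete bipartite
graph $K_{2,N-2}$ with two binary nodes on the small side. They concluded
that these ideals are radical, and they decided when positive margins force
a fiber to be connected by quadratic moves. We give short, self-contained
proofs of these theorems, valid over every field.

We show directly that quadratic moves bring one table of a fiber closer to
another, unless the fiber lies on one of an explicit list of faces of the
marginal cone. The prime decompositions then follow by comparing graded
pieces. No Markov basis of either model is needed.
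\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix some margins of a contingency table. The nonnegative integer tables with
these margins form a \emph{fiber}, and exact tests sample from the fiber by a
random walk that uses a prescribed set of moves~\cite{DS}. Such a walk can
reach every table only if the moves connect the fiber. A \emph{Markov basis}
connects every fiber, but it may contain many complicated moves. For a
graphical model one would prefer to use only the quadratic moves that express
conditional independence, and so one asks which fibers they connect.

For several models it is enough that all margins are
positive~\cite{BB,CDY}. Kahle, Rauh, and Sullivant~\cite{KRS} investigated
this phenomenon for graphical models, following the proposal of Diaconis,
Eisenbud, and Sturmfels~\cite{DES} to read off connectivity from a primary
decomposition. Their main theorems give the decompositions for the binary
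cycle $C_N$ and for the complete bipartite graph $K_{2,N-2}$. For each family
their proof first builds a Markov basis from the theory of toric fiber
products~\cite{EKS}. It then finds the minimal primes by tableau calculations,
and finally proves radicality, using the theorem of~\cite{ES} that the radical
of a binomial ideal is binomial. Connectivity is deduced at the end. They ask
in their introduction for proofs that do not rely on a known Markov basis.

In this paper we give such proofs for both families, by treating connectivity
first. Both graphs turn into a tree when the binary vertex~$1$ is removed. We
color each observation red or blue according to its value at that vertex.
Up to quadratic moves, a table is then determined by the red and blue counts
along the edges of the tree, and it remains to adjust these counts. For the
cycle, the discrepancy between two tables is a circulation in a graph of width
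two, which we remove one cycle at a time. For $K_{2,N-2}$ it is a list of
integers with equal sums. In each case the adjustment can get stuck in only
one way, and the tables where this happens give the non-toric components.

The theorems, including the lists of components, are those of~\cite{KRS}, and
several of our tools have a history. Lemma~\ref{lem:tree} is a case of Dobra's
theorem on decomposable models~\cite{Dobra}. Develin and
Sullivant~\cite[Section~3]{DevSul} found Markov bases for binary cycles and
binary $K_{2,n}$ by direct arguments that permit quartic moves. The bookkeeping
of Section~\ref{sec:bipartite} and the binary case of Lemma~\ref{lem:step}
appear there. That a $2\times2$ margin with given row and column sums has one
degree of freedom is also exploited in~\cite{KNP,EKS}. Induction on a distance
between tables is the method of Takemura and Aoki~\cite{TA}. Layered graphs
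depict moves in work of Hara and Takemura~\cite{HT}, and extracting a directed
cycle from a circulation is classical. What we add are the arguments of
Sections~\ref{sec:cycle} and~\ref{sec:bipartite} that use quadratic moves
alone, and the passage from them to the decompositions. We prove everything
that we use, apart from the textbook description of the kernel of a monomial
map.

Section~\ref{sec:walks} shows how knowledge of the disconnected fibers yields a
prime decomposition. Section~\ref{sec:models} introduces graphical models and
the coloring. The two theorems are stated in Section~\ref{sec:results} and
proved in Sections~\ref{sec:cycle} and~\ref{sec:bipartite}.

The coloring makes sense for every graph that becomes a tree after deleting
one binary vertex. Here the tree is a path or a star, and we leave open what
the method gives for other trees.

\section{Lattice walks, facial sets, and prime decompositions}
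\label{sec:walks}

Let $\cX$ be a finite set of \emph{states}. A \emph{table} is a vector
$u\in\NN^{\cX}$. We regard it as a multiset of states, called its
\emph{rows}. It is \emph{supported in} $S\subseteq\cX$ if all its rows belong
to~$S$. Let $A$ be a nonnegative integer matrix with columns $A_x$, $x\in\cX$,
and let $\cB\subset\ker_\ZZ A$ be a finite set of \emph{moves}. The
\emph{fiber} of $u$ is $\{v\in\NN^\cX: Av=Au\}$. Two tables are
\emph{connected} if a sequence of tables with consecutive differences in
$\pm\cB$ leads from one to the other.

\begin{defn}[{\cite{KRS}}]
The moves have the \emph{positive margins property} if the fiber of $u$ is
connected whenever all entries of $Au$ are positive. They have the
\emph{interior point property} if it is connected whenever $Au$ is in the
relative interior of the cone spanned by the columns of~$A$.
\end{defn}

Let $\kk$ be any field and $\kk[p]=\kk[p_x:x\in\cX]$. The toric ideal $I_A$ is
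the kernel of the monomial map $p_x\mapsto\theta^{A_x}$. It is prime, and it is
spanned over $\kk$ by the binomials $p^u-p^v$ with
$Au=Av$~\cite[Lemma~4.1]{Sturmfels}. The ideal $I_\cB$ is generated by the
binomials $p^{w^+}-p^{w^-}$, $w\in\cB$. Multiplying these by monomials and
forming telescoping sums shows that $I_\cB$ is spanned by the binomials
$p^u-p^v$ with $u$ and $v$ connected.

A proper subset $S\subset\cX$ is \emph{facial} if it is the zero set of a
nonnegative function $\varphi$ on $\cX$ that lies in the row space of~$A$. The
sum $\sum_x\varphi(x)u_x$ is then a linear function of $Au$, and it vanishes
exactly when $u$ is supported in~$S$. Thus either all tables of a fiber are
supported in $S$ or none is. In the first case $Au$ is on the relative boundary
of the cone. We put
\[
P_S=I_\cB+\langle p_x: x\notin S\rangle .
\]

\begin{lemma}\label{lem:criterion}
Let $\cS$ be a family of facial sets of equal cardinality, and let $\hat A$ be
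a nonnegative integer matrix with columns indexed by~$\cX$. Assume:
\begin{enumerate}
\item[(a)] Every disconnected fiber is supported in some $S\in\cS$.
\item[(b)] Every $S\in\cS$ supports a disconnected fiber.
\item[(c)] Two tables $u,v$ supported in the same $S\in\cS$ are connected if
and only if $\hat Au=\hat Av$.
\end{enumerate}
Then $\cB$ has the interior point property, and
\[
I_\cB=I_A\cap\bigcap_{S\in\cS}P_S
\]
is an irredundant intersection of prime ideals. In particular, $I_\cB$ is
radical.
\end{lemma}

\begin{proof}
The interior point property follows from~(a). Since $S$ is facial, $P_S$ is
spanned by the monomials $p^u$ with $u$ not supported in $S$, together with the
binomials $p^u-p^v$ with $u,v$ connected and supported in~$S$. By~(c), it is
the kernel of the map that sends $p_x$ to $\theta^{\hat A_x}$ for $x\in S$ and
to $0$ for $x\notin S$. So $P_S$ is prime, and $p_x\in P_S$ if and only if
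$x\notin S$.

Give $p^u$ the degree $Au$, so that the monomials of one degree form a fiber.
The ideals $I_A$ and $P_S$ are homogeneous and contain~$I_\cB$. In the degree
of a connected fiber, $I_A$ coincides with~$I_\cB$. In the degree of a fiber
supported in $S$, the ideal $P_S$ coincides with~$I_\cB$. By~(a) this covers
all degrees, which proves the equality.

The primes are pairwise incomparable. Indeed, distinct $P_S$ contain
incomparable nonempty sets of variables, and $I_A$ contains no variable. In the
degree of a fiber as in~(b), $P_S$ coincides with $I_\cB$ and is strictly
smaller than~$I_A$, so $I_A\not\subseteq P_S$.
\end{proof}

Condition (a) also implies that $\cB$ generates $\ker_\ZZ A$, because any
element of the kernel is the difference of two tables of full support. Hence
our fibers agree with those of~\cite{KRS}, which are defined through the
lattice generated by~$\cB$.

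\section{Graphical models and swaps}
\label{sec:models}

From now on $N\ge4$, and $G$ is either the cycle $C_N$ with vertices
$1,\dots,N$ in cyclic order, or the graph $K_{2,N-2}$ with parts $\{1,2\}$ and
$\{3,\dots,N\}$. The states are the strings in
$\cX=[d_1]\times\dots\times[d_N]$, where $d_1=2$ and all $d_i\ge2$. The
\emph{margin} of a table on a set of vertices counts how many rows show each
combination of values on that set. The maximal cliques of $G$ are its edges, so
the matrix $A$ of the graphical model computes the margins on the edges. Its
row space consists of the sums of functions that each depend only on the two
entries at one edge. We write $I_G=I_A$.

Let $U,U',W$ partition the vertices, with no edge between $U$ and~$U'$. A
\emph{swap} takes two rows that agree on $W$ and exchanges their entries
on~$U$. It preserves the margins on $U\cup W$ and on $U'\cup W$, and hence all
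edge margins. It changes the table only if the two rows differ both on $U$ and
on~$U'$. Our moves are the swaps. Their binomials are the $2\times2$ minors
expressing that $U$ and $U'$ are independent given $W$, so $I_\cB$ is the
\emph{global Markov ideal}~$I_{\gl(G)}$.

Deleting vertex $1$ from $G$ leaves a tree $T$, which is a path or a star. Call
a row $x$ \emph{red} if $x_1=1$ and \emph{blue} if $x_1=2$. The margins on the
sets $\{1\}\cup e$, for the edges $e$ of $T$, are the \emph{triangle margins}.
They determine the edge margins.

\begin{lemma}\label{lem:tree}
\leavevmode
\begin{enumerate}
\item Let $T'$ be a subtree of $T$ with at least one edge, and let $y$ assign
values to vertex $1$ and the vertices of~$T'$. Suppose that for each edge $e$
of $T'$ some row of $u$ agrees with $y$ on $\{1\}\cup e$. Then a row
extending $y$ can be produced by swaps that preserve the triangle margins and
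involve only rows with first entry~$y_1$.
\item Tables with the same triangle margins are connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start from one edge of $T'$ and add edges one at a time. Suppose the row
$x$ agrees with $y$ at vertex $1$ and on a subtree of~$T'$. Let $\{s,t\}$ be an
edge of $T'$ with $s$ in this subtree and $t$ outside it. The triangle margins
have not changed, so some row $z$ agrees with $y$ on $\{1,s,t\}$. If
$x_t\ne y_t$, swap $x$ and $z$ on the component $U$ of $T-s$ that contains $t$,
with $W=\{1,s\}$. Every set $\{1\}\cup e$ lies in $U\cup W$ or avoids $U$, so
the triangle margins are preserved. The new $x$ agrees with $y$ at $t$ as well.

(2) Let $u$ and $v$ have the same triangle margins. Apply (1) with $T'=T$ to a
row $y$ of~$v$. Then delete $y$ from both tables and use induction on the
number of rows.
\end{proof}

\section{Decompositions and the positive margins property}
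\label{sec:results}

We begin with the binary cycle. Choose $N-3$ of its edges, and prescribe for
each of them whether the entries at its two ends are to be equal or different.
Let $S$ be the set of states that obey these prescriptions, and let $\cS(C_N)$
be the family of all sets obtained in this way. The three remaining edges cut
the cycle into three arcs, and on each arc there is a choice between two
opposite strings. Thus $S$ has eight elements and can be identified
with~$[2]^3$. The following theorem is proved in Section~\ref{sec:cycle}.

\begin{thm}[{\cite[Theorems~4.5 and~5.6]{KRS}}]\label{thm:cycle}
Let $N\ge4$ and $d_1=\dots=d_N=2$. Then $I_{\gl(C_N)}$ is radical, with
irredundant prime decomposition
\[
I_{\gl(C_N)}=I_{C_N}\cap\bigcap_{S\in\cS(C_N)}\langle p_x:x\notin S\rangle .
\]
The swaps have the positive margins property and the interior point property.
\end{thm}

For $K_{2,N-2}$ let $d_1=d_2=2$, and write states as $ijK$ with
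$K=(K_3,\dots,K_N)$. For $a,b\in\{3,\dots,N\}$, $C\subseteq[d_a]$, and
$D\subseteq[d_b]$, put
\begin{align*}
S(a,C,b,D)={}&\{11K:K_a\notin C\}\cup\{22K:K_a\in C\}\\
&\cup\{12K:K_b\notin D\}\cup\{21K:K_b\in D\}.
\end{align*}
Let $\cS(K_{2,N-2})$ consist of those sets for which $C$ and $D$ are nonempty
proper subsets and $\{a,b\}\ne\{3,\dots,N\}$. The last condition means $a=b$
when $N=4$, and it always holds when $N>4$. The ideal $P_{S(a,C,b,D)}$ is
called $P_{a,C,b,D}$ in~\cite{KRS}. The next theorem is proved in
Section~\ref{sec:bipartite}.

\begin{thm}[{\cite[Theorems~4.6 and~6.5]{KRS}}]\label{thm:bipartite}
Let $N\ge4$ and $d_1=d_2=2$, and let $d_3,\dots,d_N\ge2$ be arbitrary. Then
$I_{\gl(K_{2,N-2})}$ is radical, with irredundant prime decomposition
\[
I_{\gl(K_{2,N-2})}=I_{K_{2,N-2}}\cap\bigcap_{S\in\cS(K_{2,N-2})}P_S .
\]
The swaps have the interior point property. They have the positive margins
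property exactly when $N=4$.
\end{thm}

\section{Binary cycles}
\label{sec:cycle}

Call an edge $\{i,j\}$ of $C_N$ \emph{flexible} for a table if some row has
$x_i=x_j$ and some row has $x_i\ne x_j$. This depends only on the fiber. A
table is supported in a member of $\cS(C_N)$ if and only if it has at most
three flexible edges.

\begin{prop}\label{prop:cycle}
A fiber with at least four flexible edges is connected.
\end{prop}

We display the triangle margins on a layered graph. For $2\le i\le N$, layer
$i$ has the two \emph{nodes} $(i,1)$ and $(i,2)$. Each node of layer $i<N$ is
joined by a \emph{link} to both nodes of layer $i+1$. A \emph{path} always runs
from left to right through consecutive layers, and we identify it with the
indicator vector of its links. A row $x$ traces the path through the nodes
$(i,x_i)$. The triangle margins of a table $u$ are the numbers $\rho_u(\ell)$
and $\beta_u(\ell)$ of red and of blue rows through each link~$\ell$. A link is
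\emph{red} if $\rho_u(\ell)>0$ and \emph{blue} if $\beta_u(\ell)>0$; it may be
both. A path is red, or blue, if all its links are.

Suppose a red path $P$ and a blue path $Q$ have the same first node and the
same last node. By Lemma~\ref{lem:tree}(1), used once for each color, we can
arrange that a red row contains $P$ and a blue row contains~$Q$. Swap the
entries of these rows strictly between the two end layers. The effect is
\begin{equation}\label{eq:exchange}
(\rho_u,\beta_u)\longmapsto(\rho_u-P+Q,\ \beta_u+P-Q).
\end{equation}
We call this \emph{exchanging} $P$ and~$Q$. Afterwards $Q$ is red and $P$ is
blue.

A \emph{fork} at layer $i$ is a red path together with a blue path that start
at a common node and end at different nodes of layer~$i$. The following lemma
supplies the forks needed for Proposition~\ref{prop:cycle}.

\begin{lemma}\label{lem:fork}
Suppose each node of layer $i$ lies on a red row and on a blue row. If there
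is no fork at layer $i$, then at most one of the edges
$\{1,2\},\dots,\{i-1,i\}$ is flexible.
\end{lemma}

\begin{proof}
We may assume $i\ge3$. Let $R$ be the set of strings $x_1\dots x_i$ such that
the path through $(2,x_2),\dots,(i,x_i)$ has the color~$x_1$. It contains the
first $i$ entries of every row, so all four values of $(x_1,x_i)$ occur in~$R$.
As there is no fork, two strings of $R$ that differ at both ends differ in
every position. Therefore a string of $R$ is determined by its ends, and
$R=\{x,y,\ol x,\ol y\}$, where $x_1=y_1$, $x_i\ne y_i$, and the bar denotes the
opposite string.

If $x_j=y_j$, then $y_1\dots y_jx_{j+1}\dots x_i$ belongs to $R$ and has the
same ends as $x$, so it equals~$x$. Hence $x$ and $y$ agree up to some position
$j<i$ and differ in all later positions. Among the edges in question, only
$\{j,j+1\}$ can be flexible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
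Let $u$ and $v$ lie in the fiber. Since $\rho+\beta$ is given by the edge
margins, we can put $\delta=\rho_u-\rho_v=\beta_v-\beta_u$. We use induction on
$\sum_\ell|\delta(\ell)|$. If $\delta=0$, then Lemma~\ref{lem:tree}(2) applies.

Otherwise, direct the links with $\delta>0$ to the right and those with
$\delta<0$ to the left. The former are red in $u$, and the latter are blue
in~$u$. At every node, $\delta$ has the same sum over the links on the left as
over the links on the right. Indeed, in an inner layer both sums are the
difference between the numbers of red rows of $u$ and of $v$ through the node.
In layers $2$ and $N$ this difference is zero, because $\{1,2\}$ and $\{1,N\}$
are edges of~$C_N$. So a node that is entered by a directed link is also left
by one, and there is a simple directed cycle~$Z$. It suffices to
\emph{recolor} $Z$ by swaps, that is, to move one unit from $\rho_u$ to
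$\beta_u$ on its rightward links and one unit from $\beta_u$ to $\rho_u$ on its
leftward links. This decreases $\sum_\ell|\delta(\ell)|$.

The cycle $Z$ crosses each gap between consecutive layers equally often in
both directions. If it crosses no gap more than twice, then it runs straight
from its leftmost node to its rightmost node and straight back. It thus
consists of a red path and a blue path with common ends, and one exchange
recolors it.

Otherwise $Z$ consists of the four links between two layers $i$ and~$i+1$, and
each of its nodes meets one red and one blue link of~$Z$. At least three edges
other than $\{i,i+1\}$ are flexible. So two of them are among
$\{1,2\},\dots,\{i-1,i\}$, or two are among $\{i+1,i+2\},\dots,\{N,1\}$. After
reflecting $C_N$ about vertex $1$ if necessary, we may assume the first. By
Lemma~\ref{lem:fork} there is a fork at layer $i$, with red path $P$ and blue
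path~$Q$. Extend $P$ by a red link of $Z$ and $Q$ by a blue link of~$Z$. The
extended paths end at the same node, so we can exchange them. Now $Q$ is red
and $P$ is blue. Extend them by the two remaining links of $Z$, which have
these colors, and exchange again (Figure~\ref{fig:fork}).
By~\eqref{eq:exchange} the changes along $P$ and $Q$ cancel, and $Z$ has been
recolored.
\end{proof}

\begin{figure}[htb]
\centering
\panel{R}{B}{R}{B}{R}{B}
$\quad\longrightarrow\quad$
\panel{B}{R}{B}{R}{R}{B}
$\quad\longrightarrow\quad$
\panel{R}{B}{B}{R}{B}{R}
\caption{With a fork, two exchanges recolor a cycle of four links. Red links
are solid and blue links are dashed.}
\label{fig:fork}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
We apply Lemma~\ref{lem:criterion} with $\hat A$ the identity matrix. Each
$S\in\cS(C_N)$ has eight elements. It is facial, since the number of
prescriptions that a state violates is a sum of functions of single edges.
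Condition (a) is Proposition~\ref{prop:cycle}.

If a swap changes a table, then the positions in which its two rows differ
form at least two mutually non-adjacent arcs. The edges leaving these arcs,
of which there are at least four, are flexible. So no swap changes a table
supported in~$S$. This gives~(c), and it shows that
$P_S=\langle p_x:x\notin S\rangle$. For~(b), identify $S$ with $[2]^3$. Every
edge of $C_N$ meets at most two of the three arcs that define this
identification. Hence the tables $\{111,122,212,221\}$ and
$\{222,211,121,112\}$ have the same edge margins, and by (c) they are not
connected.

Finally, if all margins are positive, then all $N\ge4$ edges are flexible, and
the fiber is connected by Proposition~\ref{prop:cycle}.
\end{proof}

\section{\texorpdfstring{The bipartite graphs $K_{2,N-2}$}{The bipartite graphs K(2,N-2)}}
\label{sec:bipartite}

In this section $d_1=d_2=2$. We first note that $S(a,C,b,D)$ is facial. Let
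$\sigma,\tau,\gamma,\eta$ be the indicator functions of the conditions $x_1=2$,
$x_2=2$, $x_a\in C$, and $x_b\in D$. The function
\begin{equation}\label{eq:phi}
\varphi=\gamma\,(1-\sigma-\tau)+\eta\,(\tau-\sigma)+\sigma
\end{equation}
is a sum of functions of single edges. On states beginning with $11$, $22$,
$12$, $21$ it equals $\gamma$, $1-\gamma$, $\eta$, $1-\eta$, respectively. So
it is the indicator function of the complement of $S(a,C,b,D)$.

\begin{prop}\label{prop:bipartite}
A fiber that is not supported in a member of $\cS(K_{2,N-2})$ is connected.
\end{prop}

For $c\in\{3,\dots,N\}$ and $k\in[d_c]$, let $u^{c,k}$ be the $2\times2$ matrix
whose $(i,j)$ entry counts the rows $ijK$ of $u$ with $K_c=k$. These matrices
are the triangle margins, and their row and column sums are the edge margins.
Put
\[
E=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
For a sign $\eps=\pm1$, call $K$ \emph{$\eps$-admissible} if $u^{c,K_c}+\eps E$
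is nonnegative for every~$c$. The proof of Proposition~\ref{prop:bipartite}
uses a single operation, the \emph{$\eps$-step at $K$}, which is given by the
next lemma.

\begin{lemma}\label{lem:step}
If $K$ is $\eps$-admissible, then by swaps one can add $\eps E$ to $u^{c,K_c}$
for all $c$ simultaneously, leaving the other triangle margins unchanged.
\end{lemma}

\begin{proof}
Let $\eps=1$. The off-diagonal entries of every $u^{c,K_c}$ are positive, so
Lemma~\ref{lem:tree}(1) produces a red row $12K$ and a blue row $21K$. A swap
turns them into $11K$ and $22K$. For $\eps=-1$, produce $11K$ and $22K$ and
swap in the other direction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bipartite}]
Let $u$ and $v$ lie in the fiber. The matrix $v^{c,k}-u^{c,k}$ has zero row and
column sums, so it equals $\delta_{c,k}E$ for an integer~$\delta_{c,k}$.
Summing over $k$ gives the difference of the margins on $\{1,2\}$. Hence
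$\Delta=\sum_k\delta_{c,k}$ does not depend on~$c$. Also
\begin{equation}\label{eq:between}
u^{c,k}+\eps E\ge0\quad\text{whenever}\quad\eps\delta_{c,k}>0,
\end{equation}
since this matrix lies between $u^{c,k}$ and~$v^{c,k}$. We use induction on
$\sum_{c,k}|\delta_{c,k}|$. If this sum is zero, then Lemma~\ref{lem:tree}(2)
applies, so assume it is positive.

If $\Delta\ne0$, let $\eps$ be its sign, and choose for every $c$ a value $K_c$
with $\eps\delta_{c,K_c}>0$. By~\eqref{eq:between} the $\eps$-step at $K$ is
possible, and it decreases the sum.

If $\Delta=0$, then there are $c$ and $k_+,k_-$ with
$\delta_{c,k_+}>0>\delta_{c,k_-}$. Suppose some $K$ is $\eps$-admissible for
some~$\eps$. Take the $\eps$-step at $K$ with $K_c$ replaced by $k_\eps$, and
then the $(-\eps)$-step at $K$ with $K_c$ replaced by~$k_{-\eps}$. Both steps
are possible: at $c$ this is~\eqref{eq:between}, and at every other vertex the
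second step undoes the first. Together they add $E$ to $u^{c,k_+}$ and subtract
$E$ from $u^{c,k_-}$, which decreases the sum.

It remains to exclude that no $K$ is admissible for either sign. In that case
there is a vertex $a$ such that every $u^{a,k}$ has a zero on the diagonal, and
a vertex $b$ such that every $u^{b,k}$ has a zero off the diagonal. Then $u$ is
supported in $S(a,C,b,D)$, where
\[
C=\{k:u^{a,k}_{11}=0\},\qquad D=\{k:u^{b,k}_{12}=0\}.
\]
By~\eqref{eq:between}, the diagonal entries of $u^{c,k_-}$ and the off-diagonal
entries of $u^{c,k_+}$ are positive. Thus $c\notin\{a,b\}$. Moreover, $u$ has
rows beginning with each of $11$, $22$, $12$, $21$, so $C$ and $D$ are nonempty
proper subsets. Hence $S(a,C,b,D)\in\cS(K_{2,N-2})$, contrary to the
hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
We apply Lemma~\ref{lem:criterion}, with $\hat A$ the matrix that computes the
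triangle margins. Let $S=S(a,C,b,D)\in\cS(K_{2,N-2})$. For each $K$, the set
$S$ contains exactly one of $11K,22K$ and exactly one of $12K,21K$. In
particular $|S|=|\cX|/2$. Condition (a) is Proposition~\ref{prop:bipartite}.

A swap with $1,2\in W$ preserves the triangle margins. Any other swap that
changes a table has $\{U,U'\}=\{\{1\},\{2\}\}$. It therefore acts on a pair
$11K,22K$ or $12K,21K$, and $S$ contains no such pair. Together with
Lemma~\ref{lem:tree}(2), this gives~(c).

For (b), let $u$ be the table that contains each state of $S$ once, and choose
$c\in\{3,\dots,N\}\setminus\{a,b\}$. Membership in $S$ does not depend on the
entry at~$c$. So $u$ has four rows whose entries at $(1,2,c)$ are $111$, $221$,
$122$, $212$. Interchange the values $1$ and $2$ at $c$ in these rows. The new
table is supported in $S$ and has the same edge margins as $u$, but different
triangle margins. By (c), the fiber of $u$ is disconnected.

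It remains to decide the positive margins property. Suppose $a=b$, and fix
$k\in[d_a]$. The states of $S$ with $x_a=k$ have only two possible beginnings,
one from $\{11,22\}$ and one from $\{12,21\}$. These agree at some position
$i\in\{1,2\}$. Hence every table supported in $S$ has a zero in its margin on
$\{i,a\}$. For $N=4$ we always have $a=b$, so by (a) every fiber with positive
margins is connected.

For $N>4$ we can take $a\ne b$, and we claim that the table $u$ above has
positive margins. Consider an edge $\{i,m\}$ with $i\in\{1,2\}$, and fix a
value of~$x_i$. It occurs in two of the four beginnings. For one of them $S$
restricts only $x_a$, and for the other only~$x_b$. At least one of these
restrictions leaves $x_m$ free, which proves the claim. As the fiber of $u$ is
disconnected, the positive margins property fails.
\end{proof}

\begin{remark}
The proof gives an explicit test. A fiber with positive margins is connected
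if $\sum_x\varphi(x)u_x>0$ for all functions~\eqref{eq:phi} with $a\ne b$ and
with $C,D$ nonempty and proper. After replacing $D$ by its complement, these
are linear forms of the kind introduced in~\cite[Lemma~6.7]{KRS}.
\end{remark}

\begin{remark}
The Markov bases from which~\cite{KRS} starts are now consequences. A
disconnected fiber of the cycle is a set of $2\times2\times2$ tables with fixed
two-way margins. It is therefore connected by the one quartic move that appears
in the proof of Theorem~\ref{thm:cycle}. For $K_{2,N-2}$, the case $\Delta=0$
in the proof of Proposition~\ref{prop:bipartite} can be settled in any fiber by
a quartic move. This move interchanges $k_+$ and $k_-$ in four rows whose
entries at $(1,2,c)$ are $11k_-$, $22k_-$, $12k_+$, $21k_+$. In both families,
the swaps and these quartics thus connect all fibers.
\end{remark}

\end{document}
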